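# State-dependent jump activity, volatility and drift from low-frequency observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a scalar jump diffusion with periodic, otherwise unspecified characteristics, observed with a sampling step $h$ that need not be small. The process is in general not reversible, and its jumps may have infinite variation. We prove that the transition kernel over a single step determines the drift, the volatility, and the jump density up to a bounded function with integral zero. In particular, it determines the state-dependent jump activity index. An example shows that the remaining ambiguity can occur. A quantitative form of this result yields minimax rates. For locally stable jumps with a relative remainder of order $|z|^\delta$, the optimal rate for the index from $n$ observations is $(h/\log n)^{\delta/2}$, so uniform consistency breaks down exactly when $h$ reaches the order $\log n$. For exactly stable-like jumps with $s$ times differentiable coefficients, the optimal rate at a fixed step is $n^{-s/(2s+5)}$. The proofs rest on a factorization of the nonlocal generator and on a continuous logarithm of its spectral determinants.

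## 1. Introduction

The jump activity index describes how fast the jumps of a process accumulate at size zero. For a Markov process it may depend on the state. Mies (2021) showed how to estimate the resulting function $\alpha(x)$, and the drift, in the presence of a Brownian component. That method approximates the transition operator $P_h$ by $I+hA$, where $A$ is the generator, and so requires $h\to0$. When $h$ is fixed, every increment mixes Brownian motion with infinitely many jumps made from unobserved states. It is then not clear that the law of the data determines $\alpha(x)$, or even the volatility. We show that it does, and we find the optimal rates of estimation.

Let $X$ be the Markov process on $\mathbb R$ with generator

$$Af(x)=a(x)f''(x)+\mu(x)f'(x)+\lim_{\varepsilon\downarrow0}\int_{|z|>\varepsilon}[f(x+z)-f(x)]\rho(x,z)\,dz, \tag{1.1}$$

where $a=\sigma^2/2$ and $\rho\ge0$. Write $\rho_e$ and $\rho_o$ for the even and odd parts of $\rho$ in $z$. Fix constants

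$$M\ge2,\qquad 1<\beta<2,\qquad \beta/2\le\gamma<1,\qquad 0<\tau<1,$$

and put $w_b(z)=|z|^{-1-b}$ for $|z|\le1$ and $w_b(z)=|z|^{-1-\tau}$ for $|z|>1$. Let $\Theta$ be the class of generators satisfying the following conditions.

- **(P)** The functions $a$, $\mu$ and $\rho(\cdot,z)$ are $2\pi$-periodic and twice continuously differentiable.
- **(DV)** $a\ge1/M$ and $\|a\|_{C^2},\|\mu\|_{C^2}\le M$.
- **(J)** $|\partial_x^l\rho_e|\le Mw_\beta$ and $|\partial_x^l\rho_o|\le Mw_\gamma$ for $l=0,1,2$.

The martingale problem is well posed under these conditions (Stroock, 1975). Condition (J) is weaker than the jump conditions (J1) and (J2) of Mies (2021). It requires no regularity in $z$ and no first moment, and it allows an asymmetric part of finite variation. It covers compound Poisson jumps of Merton or Kou type, and tempered stable jumps with unequal tempering rates.

Periodicity plays the role that a compact state space plays in Gobet, Hoffmann and Reiß (2004). It was also used for low-frequency data by van der Meulen and van Zanten (2013). Constant coefficients give Lévy processes. We do not treat mean-reverting drifts on the whole line, or higher dimensions.

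We observe $X_0,X_h,\dots,X_{nh}$, where $X_0\in[0,2\pi)$ has the invariant law of $X$ modulo $2\pi$. Our results are as follows.

1. For every $h$, the operator $P_h$ determines $\mu$, $\sigma$, and $\rho$ up to a bounded function with integral zero (Theorem 2.1).
2. The minimax rates for $\sigma^2$, $\mu$ and $\alpha$ are powers of $h/\log n$ (Theorems 3.1 and 4.1). They equal the rates for the Lévy processes in the same classes, so state dependence does not affect the rate.
3. If the jump density is exactly $r(x)|z|^{-1-\alpha(x)}$, the minimax rate for $\alpha$ is polynomial (Theorem 4.2).

For a Lévy process, one applies $P_h$ to $e^{i\xi x}$ and takes the continuous logarithm in $\xi$. Both steps need a substitute here. We show that the high eigenfunctions of $A$ look locally like plane waves, even when the jump part is larger than the gaps in the spectrum. Their eigenvalues are complex, and $P_h$ reveals each of them only modulo $2\pi i/h$. We remove this ambiguity by varying a Floquet boundary condition. Individual eigenvalues can collide along the way, but certain partial sums of eigenvalues remain continuous and are real at an endpoint. This fixes their logarithms.

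### Related work

High-frequency estimation of a constant index was initiated by Aït-Sahalia and Jacod (2009). Nearly optimal and optimal rates were obtained by Bull (2016), Mies (2020), and Bayraktar and Clément (2025). Non-constant jump characteristics are studied by Ueltzhöfer (2013), Todorov (2017) and Mies (2021). In all these works the sampling step vanishes.

At a fixed step, Neumann and Reiß (2009) estimate a Lévy triplet by minimum distance. Belomestny (2010, Theorems 6.7 and 6.8) obtains the minimax rate $(\log n)^{-\delta/2}$ for the index of a Lévy process with a Brownian part. This is the closest precursor of Theorem 4.1. These arguments, and their extension to affine models (Belomestny, 2011), use the exponential form of the characteristic function.

For diffusions without jumps, eigenfunction methods were developed by Hansen, Scheinkman and Touzi (1998), Gobet, Hoffmann and Reiß (2004), and Nickl (2024). There the generator is self-adjoint, so the logarithm of $P_h$ is unambiguous. Without reversibility, different generators can have the same $P_h$. This phenomenon, called aliasing, is classical (Speakman, 1967; Phillips, 1973). For jump diffusions with known volatility and known infinite-activity part, Koskela, Spanò and Jenkins (2019) prove posterior consistency up to equality of transition operators, and leave identification open. We know of no earlier identification result or convergence rate for a state-dependent activity index at a fixed step.

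We use several standard tools: Floquet theory (Kuchment, 1993), the Liouville–Green approximation (Olver, 1974), Riesz projections (Kato, 1976), and the Parseval argument of Prüss (1984). Our contrast is a conditional characteristic function criterion in the spirit of Singleton (2001). The logarithmic lower bounds match characteristic exponents on a long interval, as in Belomestny (2010) and Jacod and Reiß (2014).

### Outline

Section 2 treats identification and stability. Section 3 introduces the estimator and gives the rates for volatility and drift. Section 4 concerns the jump activity. The proofs are in Section 5.

### Notation

Put $e_\xi(x)=e^{i\xi x}$, $\langle\xi\rangle=(1+\xi^2)^{1/2}$ and $\bar h=h\wedge1$. The space $L^2_\theta$ consists of the functions with $f(x+2\pi)=e^{2\pi i\theta}f(x)$ and $\|f\|^2=(2\pi)^{-1}\int_0^{2\pi}|f|^2<\infty$. It has the orthonormal basis $e_\xi$, $\xi\in\theta+\mathbb Z$. The Sobolev space $H^t_\theta$ has norm $\|f\|_{H^t}^2=\sum\langle\xi\rangle^{2t}|\hat f_\xi|^2$. We set $\|f\|_{C^s}=\max_{l\le s}\|f^{(l)}\|_\infty$.

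Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on the parameters of the class under consideration. In Theorem 4.2 they may also depend on $h$. Objects belonging to a second generator $\tilde A$ carry a tilde, and $D=A-\tilde A$.

## 2. Identification from one transition operator

**Theorem 2.1.** *Let $A,\tilde A\in\Theta$, and suppose that $P_h=\tilde P_h$ for one $h>0$.*

*(a) We have $\mu=\tilde\mu$ and $\sigma^2=\tilde\sigma^2$. Moreover, for every $x$,*

$$\operatorname*{ess\,sup}_z|\rho(x,z)-\tilde\rho(x,z)|\le C,\qquad \int[\rho(x,z)-\tilde\rho(x,z)]\,dz=0 .$$

*(b) There is $h_0>0$, depending only on $\Theta$, with the following property. If $h\le h_0$, and if for each $x$ there is $\varepsilon>0$ with $\int_1^\infty e^{\varepsilon z}(\rho+\tilde\rho)(x,z)\,dz<\infty$, then $A=\tilde A$.*

Thus the index $\inf\{b>0:\int_{|z|\le1}|z|^b\rho(x,z)\,dz<\infty\}$ is identified at every state and every sampling step, without any stable-like structure. So is the total jump intensity. Part (a) cannot be improved to $\rho=\tilde\rho$, even for bounded jumps with a smooth density.

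**Example 2.2.** Take real orthonormal functions $\phi_1,\phi_2\in C_c^\infty(-1,1)$ with integral zero. Take $0\le\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ on $[-1,1]$ and $\sum_l\chi(\cdot-2\pi l)=1$. Let $Q$, $J$ and $E$ be the integral operators obtained by summing the kernels

$$\phi_1(x)\phi_1(y)+\phi_2(x)\phi_2(y),\qquad \phi_1(x)\phi_2(y)-\phi_2(x)\phi_1(y),\qquad \frac{\chi(x)\chi(y)}{2\pi}$$

over the shifts $(x,y)\mapsto(x-2\pi l,y-2\pi l)$. Then $EQ=QE=0$, $J=JQ=QJ$ and $J^2=-Q$. Put

$$A_\omega=(I-Q)\partial^2(I-Q)+b(E-I)+\omega J .$$

The operator $A_\omega-\partial^2-b(E-I)$ annihilates constants. Its kernel is smooth and is supported where the kernel of $E$ equals $1/2\pi$. For large $b$ and $M$, both $A_0$ and $A_{2\pi/h}$ therefore belong to $\Theta$. Since $J$ commutes with $A_0$ and $e^{2\pi J}=I$, they have the same transition operator at time $h$.

We now describe the functions that replace plane waves. Put

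$$\psi(x,\xi)=a(x)\xi^2+2\int_0^1(1-\cos\xi z)\rho_e(x,z)\,dz .$$

For large $k$, define the local frequency $p_k(x)>0$ and its mean $\kappa(k)$ by

$$\psi(x,p_k(x))=k^2,\qquad \kappa(k)=\frac1{2\pi}\int_0^{2\pi}p_k(x)\,dx .$$

Let $\lambda_1,\lambda_2,\dots$ be the eigenvalues of $A$ on $L^2_{1/4}$, ordered by decreasing real part and repeated according to algebraic multiplicity. The choice $\theta=1/4$ keeps positive and negative frequencies apart.

**Proposition 2.3.** *There is $j_0$ such that the following holds for all $A\in\Theta$ and $j>j_0$. The eigenvalue $\lambda_j$ is simple, and $\ell_j=(-\operatorname{Re}\lambda_j)^{1/2}$ satisfies $(j-1)/2<\kappa(\ell_j)<j/2$. Let $u_j$ be an eigenfunction of norm one, and let $p=p_{\ell_j}$. Then, for one choice of sign and uniformly on $\mathbb R$,*

$$|u_j|\asymp1,\qquad u_j'=\pm ipu_j+O(j^\gamma),\qquad u_j''=-p^2u_j+O(j). \tag{2.1}$$

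To compare transition operators, let $W$ be the finite measure with density $\langle\xi\rangle^{-2}$ with respect to the sum of Lebesgue measure and counting measure on $\frac14+\mathbb Z$. Define

$$\Delta^2=\Delta(A,\tilde A)^2=\int\|(P_h-\tilde P_h)e_\xi\|^2\,W(d\xi).$$

This is a weighted $L^2$ distance between the conditional characteristic functions of the increments.

**Theorem 2.4.** *There is a constant $C_*$ such that the following holds with $\Lambda_j=(j/\bar h)^{C_*}e^{C_*hj^2}$. Let $A,\tilde A\in\Theta$, $h>0$ and $j>j_0$, and assume $\Lambda_j\Delta\le1$. Then there are $\tilde\lambda\in\mathbb C$ and $\tilde u\in H^2_{1/4}$ with $\tilde A\tilde u=\tilde\lambda\tilde u$ and*

$$|\lambda_j-\tilde\lambda|+\|u_j-\tilde u\|\le\Lambda_j\Delta. \tag{2.2}$$

*Moreover,*

$$\|(A-\tilde A)u_j\|_\infty\le\Lambda_j\Delta^{1/6}. \tag{2.3}$$

Inequality (2.2) controls the eigenvalues themselves, with no ambiguity modulo $2\pi i/h$. This holds even when the low part of the spectrum is aliased, as in Example 2.2.

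## 3. Nonparametric estimation of volatility and drift

For an integer $N$, define the contrast

$$\mathbb M_n(\tilde A)=\int\sum_{\substack{\eta\in\xi+\mathbb Z\\|\eta|\le N}}\Big|\frac1n\sum_{l=0}^{n-1}e^{-i\eta X_{lh}}\big[e^{i\xi X_{(l+1)h}}-\tilde P_he_\xi(X_{lh})\big]\Big|^2\,W(d\xi).$$

Given a class $\Theta'\subset\Theta$, let $\hat A\in\Theta'$ satisfy

$$\mathbb M_n(\hat A)\le\inf_{\Theta'}\mathbb M_n+1/n. \tag{3.1}$$

The contrast is continuous for the separable pseudometric $\Delta$, so $\hat A$ can be chosen measurably from a countable dense set. We estimate each characteristic by the corresponding characteristic of $\hat A$. We do not address the cost of the minimization.

The rates are expressed through the largest frequency that the data resolve,

$$K=\sqrt{\log n/h}\ \vee\ 2 .$$

**Theorem 3.1.** *There are $c_0>0$ and $n_0$ such that, for all $n\ge n_0$ and $h\ge n^{-c_0}$,*

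$$\inf_{\hat\sigma^2}\sup_{A\in\Theta}\mathbb E\|\hat\sigma^2-\sigma^2\|_\infty\asymp K^{\beta-2},\qquad \inf_{\hat\mu}\sup_{A\in\Theta}\mathbb E\|\hat\mu-\mu\|_\infty\asymp K^{\gamma-1}.$$

*Both rates are attained by (3.1) with $\Theta'=\Theta$ and $N=\lceil n^{1/5}\rceil$. The lower bounds already hold for Lévy processes, and hence at each fixed $x$.*

The volatility rate is governed by the activity of the jumps. The drift rate is governed by the activity of their asymmetric part.

## 4. Stable-like processes

Fix $0<\delta<\alpha_-<\beta$. Let $\Theta_{SL}$ consist of the generators in $\Theta$ satisfying the following version of condition (SL1) of Mies (2021).

- **(SL)** For each $x$ there are $\alpha(x)\in[\alpha_-,\beta]$ and $r(x)\in[1/M,M]$ such that
$$\big|\rho(x,z)-r(x)|z|^{-1-\alpha(x)}\big|\le M|z|^{-1-\alpha(x)+\delta},\qquad 0<|z|\le1 .$$

The remainder and the large jumps are unknown functions of two variables.

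**Theorem 4.1.** *There are $c_0>0$ and $n_0$ such that, for all $n\ge n_0$ and $h\ge n^{-c_0}$,*

$$\inf_{\hat\alpha}\sup_{A\in\Theta_{SL}}\mathbb E\|\hat\alpha-\alpha\|_\infty\asymp K^{-\delta},\qquad \inf_{\hat r}\sup_{A\in\Theta_{SL}}\mathbb E\|\hat r-r\|_\infty\asymp K^{-\delta}\log K .$$

*Both rates are attained by (3.1) with $\Theta'=\Theta_{SL}$ and $N=\lceil n^{1/5}\rceil$. The lower bounds already hold for Lévy processes. In particular, along a sequence $h_n\ge n^{-c_0}$, uniformly consistent estimation of $\alpha$ is possible if and only if $h_n/\log n\to0$.*

The theorem covers fixed, growing and slowly vanishing steps. In the last case the rate is faster than $h^{\delta/2}$. For comparison, the conditions (K3) of Mies (2021) restrict the guaranteed error there to be of larger order than $h^{\delta/(4-\alpha(x))}$.

The logarithmic rate at a fixed step is caused by the unspecified part of the jump density. To see this, fix an integer $s\ge2$ and $0<\alpha_-<\alpha_+<2$. Let $\Theta_s$ be the class of generators (1.1) satisfying the following condition.

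- **(SL\*)** $\rho(x,z)=r(x)|z|^{-1-\alpha(x)}$ for all $z\ne0$. The functions $a,\mu,r,\alpha$ are $2\pi$-periodic with $C^s$ norm at most $M$. Moreover $a,r\ge1/M$ and $\alpha_-\le\alpha\le\alpha_+$.

This class is contained in a class $\Theta$ with suitable parameters.

**Theorem 4.2.** *Fix any $h>0$. The estimator (3.1) with $\Theta'=\Theta_s$ and $N=\lceil n^{1/(2s+5)}\rceil$ satisfies*

$$\sup_{A\in\Theta_s}\mathbb E\big[\|\hat\alpha-\alpha\|+\|\hat r-r\|+\|\hat\sigma^2-\sigma^2\|+\|\hat\mu-\mu\|\big]\le Cn^{-s/(2s+5)} .$$

*If $\alpha_-<3/4<\alpha_+$, then for large $n$,*

$$\inf_{\hat\alpha}\sup_{A\in\Theta_s}\mathbb E\|\hat\alpha-\alpha\|\ge cn^{-s/(2s+5)} .$$

In this model, estimating the jump activity is an inverse problem of order two. Gobet, Hoffmann and Reiß (2004) found the same order for the drift of a diffusion.

## 5. Proofs

### 5.1. Analytical bounds on the generator

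**Lemma 5.1.** *The following statements hold uniformly in $A\in\Theta$ and $\theta$.*

*(a) With domain $H^2_\theta$, the operator $A$ has compact resolvent, and its numerical range lies in a parabola $|\operatorname{Im}\lambda|^2\le C(C-\operatorname{Re}\lambda)$. It generates an analytic semigroup, which extends $P_t$. For $f\in H^2_\theta$, $l=0,1,2$ and a constant $\omega$,*

$$\|f\|_{H^{l+2}}\le C(\|Af\|_{H^l}+\|f\|),\qquad \|(\omega-A)^{-1}g\|_{H^1}\le C\|g\|_{H^{-1}}. \tag{5.1}$$

*(b) The process $X$ modulo $2\pi$ has a unique invariant law $m(x)\,dx/2\pi$, and $m\asymp1$. On centred functions in $L^2(m)$, the norm of $P_t$ is at most $e^{-ct}$.*

*(c) For all $h>0$,*

$$\|P_hf\|\le C\|f\|,\qquad \|P_hf\|_{H^2}\le C\bar h^{-1}\|f\|,\qquad \|P_hf\|\le C\bar h^{-1}\|f\|_{H^{-1}}.$$

*Proof.* (a) The jump part of $Af$ is $J_ef+J_of$, where

$$J_ef=\int_0^\infty[f(\cdot+z)+f(\cdot-z)-2f]\rho_e\,dz,\qquad J_of=\int_0^\infty[f(\cdot+z)-f(\cdot-z)]\rho_o\,dz .$$

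Translations are isometries of $H^l_\theta$. Splitting the integrals at a small value of $z$ and using Leibniz's rule gives

$$\|(A-a\partial^2)f\|_{H^l}\le\varepsilon\|f\|_{H^{l+2}}+C_\varepsilon\|f\|_{H^l},\qquad l\le2 .$$

Hence $\omega-A:H^{l+2}_\theta\to H^l_\theta$ is an isomorphism for large $\omega$, as it is for $a\partial^2$. This gives compactness and the first bound in (5.1).

Put $\nabla_zf=f(\cdot+z)-f$. A translation gives

$$\langle J_ef,f\rangle=-\frac1{2\pi}\int_0^\infty\!\!\int_0^{2\pi}\Big[\rho_e|\nabla_zf|^2+\nabla_zf\,\big(\rho_e(x+z,z)-\rho_e(x,z)\big)\bar f(x+z)\Big]dx\,dz .$$

By (J), the second term is $O(\|f\|_{H^1}\|f\|)$. Also $\|J_of\|\le C\|f\|_{H^1}$. Integrating the diffusion term by parts, we obtain

$$\langle Af,f\rangle=-\mathcal E(f)+O(\|f\|_{H^1}\|f\|),\qquad \mathcal E(f)\ge\|f'\|^2/M, \tag{5.2}$$

with $\mathcal E(f)$ real. This gives the parabola and the second bound in (5.1). Outside the parabola, the resolvent is bounded by the inverse distance to it. So the semigroup is analytic, with $\|Ae^{tA}\|\le C/t$ for $t\le1$.

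A smooth $f$ lies in the domain of $A^2$. Since $H^3\subset C^2$, the function $e^{tA}f$ is a classical solution of the backward equation. The martingale problem then gives $e^{tA}f=P_tf$.

(b) The process on the circle is Feller, so it has an invariant law $m$. For smooth periodic $g$,

$$\Big|\int g\,dm\Big|=\omega\Big|\int(\omega-A)^{-1}g\,dm\Big|\le C\|g\|_{H^{-1}} .$$

Thus $m$ has a density bounded in $H^1$. In particular, it is continuous and bounded above.

For the lower bound, fix $x_0$. Put $F(x)=\phi(t)$, where $t=\operatorname{dist}(x,x_0+2\pi\mathbb Z)$ and $\phi'(t)=\exp(-bt^{2-\beta})$. Let $x=x_0+t$ with $0<t<\pi$; the case $x=x_0-t$ is symmetric. By concavity, $F(x+z)-F(x)$ is at most $\phi'(t)z$ for $|z|\le t$, and at most $\phi'(t)(|z|\wedge\pi)$ for all $z$. Therefore

$$AF(x)\le\phi'(t)\,t^{1-\beta}\big(C-b(2-\beta)/M\big)\le-c$$

for a large constant $b$. The distribution $F''$ is a finite measure on the circle. Its singular part consists of $2\delta_{x_0}$ and a negative atom at $x_0+\pi$. Apply $\int Af\,dm=0$ to mollifications of $F$. The drift and jump terms converge in $L^1$, and $am$ is continuous. In the limit, $0\le-c+2a(x_0)m(x_0)$.

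For real $f$ we have $A(f^2)\ge2fAf+2af'^2$. Hence $-\int fAf\,dm\ge\int af'^2\,dm\ge c\operatorname{Var}_m(f)$, by Poincaré's inequality and $m\asymp1$. Exponential decay and uniqueness follow.

(c) Since $|P_tf|^2\le P_t|f|^2$, part (b) gives the first bound. It follows that $\|AP_h\|\le C/\bar h$. The other bounds follow from (5.1) and $P_h=(\omega-A)P_h(\omega-A)^{-1}$. ∎

For $\xi\ge1$, condition (J) gives $|\partial_x^l\partial_\xi^\nu(\psi-a\xi^2)|\le C\xi^{\beta-\nu}$ for $l\le2$ and $\nu\le1$, as well as $|\partial_\xi^2\psi|\le C$. So $p_k$ is well defined for large $k$, and implicit differentiation gives

$$p_k=ka^{-1/2}\big(1+O(k^{\beta-2})\big),\qquad |p_k'|+|p_k''|\le Ck,\qquad \partial_kp_k\asymp1. \tag{5.3}$$

The next lemma factors an ordinary differential operator out of the generator. The jump part has size up to $k^\beta$ at frequency $k$, but the remainder left by the factorization is $o(k)$.

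**Lemma 5.2.** *Let $A,\tilde A\in\Theta$, and let $p=p_k$ be the local frequency of $A$. Put $Lf=f''+p^2f$ and $|f|_k=\|f\|+\|f'\|/k$. Then*

$$\tilde Af=-\tilde\psi(\cdot,p)f+(\tilde a+\tilde G)Lf+\tilde\mu f'+\tilde Rf,$$

*where the linear operators $\tilde G,\tilde R$ satisfy*

$$\|\tilde Gf\|\le Ck^{\beta-2}\|f\|,\qquad \|\tilde Rf\|\le Ck^\gamma|f|_k .$$

*The same bounds hold with uniform norms throughout.*

*Proof.* We omit the tildes. Fix $x$ and write $p=p(x)$. Variation of constants, applied to $z\mapsto f(x+z)+f(x-z)$, gives

$$f(x+z)+f(x-z)=2f(x)\cos pz+\int_{-z}^z\frac{\sin p(z-|y|)}{p}\big[f''(x+y)+p^2f(x+y)\big]dy .$$

Integrate this against $\rho_e(x,z)$ over $0<z\le z_0=k^{-1/2}$. Define $Gf(x)=\int G(x,y)f(x+y)\,dy$, where

$$G(x,y)=\mathbf 1_{|y|\le z_0}\int_{|y|}^{z_0}\frac{\sin p(z-|y|)}{p}\,\rho_e(x,z)\,dz .$$

The fraction is bounded by $C(z\wedge k^{-1})$. Hence $|G(x,y)|\le\bar G(y)$ for a function with

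$$\int\bar G\le C\int_0^{z_0}(z\wedge k^{-1})z^{-\beta}dz\le Ck^{\beta-2},\qquad \int|y|\bar G(y)\,dy\le\frac Ckz_0^{2-\beta}=Ck^{\beta/2-2}.$$

The first bound controls $G$. The remainder $R$ has three parts.

- Replacing $p(x)^2$ by $p(x+y)^2$ inside the integral changes it by $O(k^2|y|)$. This gives an operator of norm $O(k^{\beta/2})$.
- The values $z>z_0$, both in $J_e$ and in $\psi$, give an operator of norm $O(z_0^{-\beta})=O(k^{\beta/2})$.
- The odd part satisfies $\|J_of\|\le C|f|_k\int_0^\infty(kz\wedge1)w_\gamma\,dz\le Ck^\gamma|f|_k$.

Since $\beta/2\le\gamma$, the claim follows. ∎

### 5.2. The spectrum

For large $j$, define $k_j\asymp j$ by $\kappa(k_j)=j/2$. Put $I_j=[0,\frac38]$ for odd $j$ and $I_j=[\frac18,\frac12]$ for even $j$. Both $\kappa(k_j)-\theta$ and $-\kappa(k_j)-\theta$ then have distance at least $1/8$ from $\mathbb Z$ when $\theta\in I_j$.

**Lemma 5.3.** *There is $j_0\ge2$ such that, for $j\ge j_0$, $\theta\in I_j$ and $t\in\mathbb R$,*

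$$\|(-k_j^2+it-A)^{-1}\|_{L^2_\theta\to L^2_\theta}\le\frac C{j+|t|}. \tag{5.4}$$

*The Riesz projection $\Pi_j$ of $A$ for the half-plane $\operatorname{Re}\lambda>-k_j^2$ has rank $j$.*

*Proof.* Let $k$ be large, $\lambda=-k^2+it$ and $F=(A-\lambda)f$. The real part of (5.2) gives $\|f\|_{H^1}\le C(k\|f\|+\|F\|)$. The imaginary part gives $|t|\|f\|\le\|F\|+C\|f\|_{H^1}$. So there is $C_1$ such that $\|f\|\le C\|F\|/|t|$ whenever $|t|\ge C_1k$.

Now let $|t|\le C_1k$. Lemma 5.2 with $\tilde A=A$ gives

$$(a+G)Lf=F+itf-\mu f'-Rf. \tag{5.5}$$

We have $(a+G)^{-1}=a^{-1}+O(k^{\beta-2})$ in operator norm, and $\beta-1\le\gamma$. Thus

$$f''+p^2f+\frac\mu af'-\frac{it}af=F_1,\qquad \|F_1\|\le C\|F\|+Ck^\gamma|f|_k .$$

Put $f_\pm=\frac12\big(f\pm f'/(ip)\big)$. Direct calculation gives

$$f_\pm'=\pm ipf_\pm\mp\frac12\Big(\frac\mu a+\frac{p'}p\Big)(f_+-f_-)\pm\frac t{2ap}(f_++f_-)\pm\frac{F_1}{2ip}.$$

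We write this as $f_\pm'=(\pm ip+b_\pm)f_\pm+c_\pm f_\mp\pm F_1/(2ip)$. The functions $b_\pm,c_\pm$ are real and periodic, and they are bounded in $C^1$ by (5.3). The substitution $g_\pm=f_\pm\pm c_\pm f_\mp/(2ip)$ removes the coupling to leading order:

$$g_\pm'=(\pm ip+b_\pm)g_\pm+E_\pm,\qquad \|E_\pm\|\le Ck^{-1}\|F\|+Ck^{\gamma-1}|f|_k. \tag{5.6}$$

Also $|f|_k\asymp\|g_+\|+\|g_-\|$. Integrating (5.6) over one period gives

$$\Big(e^{2\pi i\theta}-e^{\pm2\pi i\kappa(k)}\exp\!\int_0^{2\pi}b_\pm\Big)g_\pm(0)=O(\|E_\pm\|).$$

Because $b_\pm$ is real, we conclude separately for each sign that

$$\operatorname{dist}(\pm\kappa(k)-\theta,\mathbb Z)\ge\tfrac18\quad\Longrightarrow\quad\|g_\pm\|_\infty\le C\|E_\pm\|. \tag{5.7}$$

For $k=k_j$ and $\theta\in I_j$ this applies to both signs. Since $\gamma<1$, we can absorb the last term in (5.6) and obtain $|f|_k\le C\|F\|/k$. The spectrum consists of eigenvalues only, so (5.4) follows.

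We can compute $\Pi_j$ by integrating the resolvent around the rectangle $[-k_j^2,C]+i[-Cj,Cj]$. The resolvent is uniformly bounded there, by (5.4) and the parabola. Deform $A$ linearly to $\partial^2$ within the convex class $\Theta$, adjusting $k_j$ continuously so that $\kappa(k_j)=j/2$. The projection varies continuously, so its rank is constant. For $\partial^2$ the rank is $\#\{\xi\in\theta+\mathbb Z:|\xi|<j/2\}=j$. ∎

The same contour gives, for each fixed $l\ge0$,

$$\|A^l\Pi_j\|\le Cj^{2l+2},\qquad \|(P_h|_{\operatorname{ran}\Pi_j})^{-1}\|\le Cj^2e^{hk_j^2}. \tag{5.8}$$

*Proof of Proposition 2.3.* At $\theta=1/4$, the projection $\Pi_j-\Pi_{j-1}$ has rank one. So $\lambda_j$ is simple and $k_{j-1}<\ell_j<k_j$.

Apply the preceding proof with $k=\ell_j$, $F=0$ and an eigenfunction $f$ normalized by $|f|_k=1$. Necessarily $|t|\le C_1k$. The numbers $\pm\kappa(k)-\frac14$ sum to $-\frac12$, so (5.7) applies to at least one sign. Suppose it applies to the minus sign; the other case is symmetric. Then $\|g_-\|_\infty\le Ck^{\gamma-1}$, and hence $\|g_+\|\asymp1$. By (5.6),

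$$|g_+(x)|=|g_+(0)|\exp\!\int_0^xb_+ +O(k^{\gamma-1}),\qquad 0\le x\le2\pi .$$

It follows that $|g_+|\asymp1$ and $f_-=O(k^{\gamma-1})$. Thus $|f|\asymp1$ and $f'-ipf=-2ipf_-=O(k^\gamma)$. Finally, (5.5) in the uniform norm gives $Lf=O(k)$. ∎

### 5.3. Stability and identification

*Proof of Theorem 2.4.* Write $P=P_h$ and $\tilde P=\tilde P_h$. In this proof, $\Lambda$ denotes a quantity of the form $(j/\bar h)^Ce^{Chj^2}$, where $C$ may increase from line to line.

*Step 1: closeness for every $\theta$.* Put

$$d(\theta)^2=\sum_{\xi\in\theta+\mathbb Z}\langle\xi\rangle^{-2}\|(P-\tilde P)e_\xi\|^2 .$$

Then $\Delta^2=d(\frac14)^2+\int_0^1d(\theta)^2d\theta$. By Cauchy–Schwarz,

$$\|(P-\tilde P)f\|\le d(\theta)\|f\|_{H^1},\qquad f\in H^1_\theta. \tag{5.9}$$

Interpolation with the last bound of Lemma 5.1(c) gives $\|P-\tilde P\|\le C(d(\theta)/\bar h)^{1/2}$ on $L^2_\theta$.

For $|\eta|\le1$, Dynkin's formula gives

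$$\mathbb E_x|e^{i\eta(X_h-x)}-1|^2\le2h\|A\cos(\eta(\cdot-x))\|_\infty\le Ch|\eta|^\tau .$$

So the bounded function $d$ is Hölder continuous with exponent $\tau/2$ and constant $C(1+h)$. Integrating near its maximum gives $\sup d\le C(1+h)\Delta^{\tau/(1+\tau)}$. By choosing $C_*$ large, we may therefore assume that $\Lambda d(\theta)$ and $\Lambda\|P-\tilde P\|$ are at most $1/2$, for all $\theta$ and each of the finitely many $\Lambda$ below.

*Step 2: spectral projections.* Let $\theta\in I_j$ and $\zeta=e^{h\lambda}$, where $\operatorname{Re}\lambda=-k_j^2$. The Fourier coefficients of $v(t)=e^{-\lambda t}P_tf$ on $[0,h]$ are

$$\frac1{h\zeta}\big(A-\lambda-2\pi il/h\big)^{-1}(P-\zeta)f,\qquad l\in\mathbb Z .$$

Parseval's identity and (5.4) give $h^{-1}\int_0^h\|v\|^2\le\Lambda\|(P-\zeta)f\|^2$. Also $\|Pf\|\le C\|P_tf\|\le C\|v(t)\|$ for $t\le h$. Since $\zeta f=Pf-(P-\zeta)f$ and $P$ is compact, we obtain

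$$\|(\zeta-P)^{-1}\|\le\Lambda\qquad\text{for }|\zeta|=e^{-hk_j^2}.$$

By Step 1 and a Neumann series, the same holds for $\tilde P$.

For an analytic semigroup, the nonzero spectrum at time $h$ is the image of the spectrum of the generator under $\lambda\mapsto e^{h\lambda}$ (Engel and Nagel, 2000, Section IV.3). Hence $\tilde A$ has no spectrum on the line $\operatorname{Re}\lambda=-k_j^2$. Let $\tilde\Pi_j$ be its Riesz projection for the half-plane to the right of this line, with $k_j$ still defined through $A$. Then $\Pi_j$ and $\tilde\Pi_j$ are the Riesz projections of $P$ and $\tilde P$ for the exterior of the circle. Consequently,

$$\Pi_j-\tilde\Pi_j=\frac1{2\pi i}\oint(\zeta-\tilde P)^{-1}(\tilde P-P)(\zeta-P)^{-1}d\zeta. \tag{5.10}$$

The norm is at most $1/2$. So $\tilde\Pi_j$ has rank $j$, and its restriction $V:\operatorname{ran}\Pi_j\to\operatorname{ran}\tilde\Pi_j$ is invertible with $\|V^{-1}\|\le2$.

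*Step 3: the branch of the logarithm.* For $\theta\in I_j$, put

$$T_j(\theta)=\operatorname{tr}(\tilde A\tilde\Pi_j)-\operatorname{tr}(A\Pi_j).$$

On $\operatorname{ran}\Pi_j$ we have $V^{-1}\tilde PV=P+V^{-1}\tilde\Pi_j(\tilde P-P)$. Taking determinants on this $j$-dimensional space gives

$$e^{hT_j(\theta)}=\det\big(I+P^{-1}V^{-1}\tilde\Pi_j(\tilde P-P)\big).$$

Use (5.8), (5.9) and the inequality $|\det(I+B)-1|\le(1+\|B\|)^j-1$. They yield

$$|e^{hT_j(\theta)}-1|\le\Lambda d(\theta)\le\tfrac12 .$$

The map $\theta\mapsto e_{-\theta}Ae_\theta$ is norm continuous from $H^2_0$ to $L^2_0$, by dominated convergence, and likewise for $\tilde A$. No eigenvalue of either operator meets the separating line for $\theta\in I_j$. Hence $T_j$ is continuous on $I_j$.

The interval $I_j$ contains $0$ or $1/2$. At that point, complex conjugation preserves $L^2_\theta$ and commutes with both generators, so $T_j$ is real. It follows that $hT_j(\theta)$ is the principal logarithm of $e^{hT_j(\theta)}$ on all of $I_j$. Therefore

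$$|T_j(\theta)|\le\Lambda d(\theta),\qquad\theta\in I_j. \tag{5.11}$$

Steps 2 and 3 apply equally to $j-1$.

*Step 4: conclusion.* Take $\theta=1/4$. The generator $\tilde A$ acts on the one-dimensional range of $\tilde\Pi_j-\tilde\Pi_{j-1}$ as a scalar $\tilde\lambda$, and $\tilde\lambda-\lambda_j=T_j-T_{j-1}$. Thus $|\tilde\lambda-\lambda_j|\le\Lambda\Delta$.

Put $\tilde u=(\tilde\Pi_j-\tilde\Pi_{j-1})u_j$. Apply (5.10) to $u_j$, for $j$ and for $j-1$. The vector $(\zeta-P)^{-1}u_j$ is a scalar multiple of $u_j$, so (5.9) gives $\|\tilde u-u_j\|\le\Lambda\Delta$. This proves (2.2).

Finally,

$$Du_j=(\lambda_j-\tilde\lambda)u_j-(\tilde A-\tilde\lambda)(u_j-\tilde u). \tag{5.12}$$

By (5.1), $\|u_j\|_{H^3}+\|\tilde u\|_{H^3}\le Cj^4$. The interpolation inequality $\|f\|_{C^2}\le C\|f\|^{1/6}\|f\|_{H^3}^{5/6}$ now gives (2.3). ∎

*Proof of Theorem 2.1.* Let $\theta\in[\frac18,\frac38]$, which lies in every $I_j$. Since $d=0$, equations (5.10) and (5.11) give $\Pi_j=\tilde\Pi_j$ and $T_j=0$ for all $j\ge j_0$. Hence $D(\Pi_j-\Pi_{j-1})=0$ for $j>j_0$.

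For $f\in H^2_\theta$, integrate the identity

$$(\lambda-A)^{-1}f=\lambda^{-1}f+\lambda^{-1}(\lambda-A)^{-1}Af$$

around the part of a large disc lying in $\operatorname{Re}\lambda>-k_j^2$. On the arc, the contribution of the last term vanishes as the radius grows, by Lemma 5.1(a). Then (5.4) gives

$$\|\Pi_jf-f\|\le C\|Af\|\int\frac{dt}{(j^2+|t|)(j+|t|)}\longrightarrow0 .$$

For smooth $f$ this also applies to $Af$, so the convergence holds in $H^2$. Therefore

$$Df=D\Pi_{j_0}f\qquad\text{for smooth }f\in L^2_\theta. \tag{5.13}$$

(a) By (5.1) and (5.8), $\|\Pi_{j_0}f\|_{H^3}\le C\|(\omega-A)^{-1}f\|\le C\|f\|_{H^{-1}}$. So (5.13) implies $\|Df\|_\infty\le C\int_0^{2\pi}|f|$.

Fix $x$ and $\phi\in C_c^\infty(x-1,x+1)$, and take $f=\sum_le^{2\pi il\theta}\phi(\cdot-2\pi l)$. By the tail bound in (J), the terms with $l\ne0$ contribute $O(\|\phi\|_{L^1})$ to $Df(x)$. Thus $|D\phi(x)|\le C\|\phi\|_{L^1}$. Test functions vanishing near $x$ show that $|\rho-\tilde\rho|\le C$ almost everywhere on $|z|<1$. For $|z|\ge1$ this bound is part of (J). Subtracting the bounded integral term leaves

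$$\Big|(a-\tilde a)(x)\phi''(x)+(\mu-\tilde\mu)(x)\phi'(x)-\phi(x)\int(\rho-\tilde\rho)(x,z)\,dz\Big|\le C\|\phi\|_{L^1}.$$

A distribution supported at one point can satisfy such a bound only if it vanishes. All three coefficients are therefore zero.

(b) On $\operatorname{ran}\Pi_{j_0}$, the eigenvalues of both generators have imaginary part at most $Cj_0$ in absolute value. If $Cj_0h<\pi$, the restrictions of $hA$ and $h\tilde A$ both equal the principal logarithm of the restriction of $P_h$. By (5.13), $De_\xi=0$ for $\xi\in[\frac18,\frac38]$. By (a), this means that $\int e^{i\xi z}(\rho-\tilde\rho)(x,z)\,dz$ vanishes on that interval. This transform is holomorphic in a strip below the real axis and continuous up to the axis. By Schwarz reflection it vanishes identically. ∎

### 5.4. From eigenfunctions to characteristics

Put $\varepsilon_j(x)=\max_{\nu=0,1,2}|Du_{2^\nu j}(x)|$. In the next lemma, all characteristics are evaluated at $x$.

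**Lemma 5.4.** *There is a constant $j_1>j_0$ such that the following holds for all $x$ and $j\ge j_1$.*

*(a) If $A,\tilde A\in\Theta$ and $\varepsilon_j(x)\le1$, then $|a-\tilde a|\le Cj^{\beta-2}$ and $|\mu-\tilde\mu|\le Cj^{\gamma-1}$.*

*(b) If $A,\tilde A\in\Theta_{SL}$ and $\varepsilon_j(x)\le1$, then $|\alpha-\tilde\alpha|\le Cj^{-\delta}$ and $|r-\tilde r|\le Cj^{-\delta}\log j$.*

*(c) If $A,\tilde A\in\Theta_s$, then $|a-\tilde a|+|\mu-\tilde\mu|+|r-\tilde r|+|\alpha-\tilde\alpha|\le C\varepsilon_{j_1}(x)$.*

*Proof.* The operator $D$ is real. After conjugating eigenfunctions where necessary, we may assume that the sign in (2.1) is positive.

(a) Lemma 5.2 and (2.1) give

$$\frac{Du_j}{u_j}=-(\psi-\tilde\psi)(x,p)+i(\mu-\tilde\mu)p+O\big(j|a-\tilde a|+j^\gamma\big).$$

The first term is real and equals $-(a-\tilde a)p^2+O(j^\beta)$. Take real parts first, and then imaginary parts.

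(b) For $\nu=0,1,2$, let $p^{(\nu)}$ be the local frequency of $u_{2^\nu j}$ at $x$, and write $p=p^{(0)}$. By (5.3) and Proposition 2.3, $p^{(\nu)}/p\to2^\nu$ as $j\to\infty$. All limits in this proof are uniform in $x$ and in the generators. Put

$$v_\nu(y)=\frac{u_{2^\nu j}(x+y/p^{(\nu)})}{u_{2^\nu j}(x)} .$$

By (2.1), $\|v_\nu\|_{C^2}\le C$ and $v_\nu''(0)\to-1$. Also $v_\nu'-iv_\nu\to0$ locally uniformly. Hence $v_\nu'(0)\to i$, and $v_\nu(y)\to e^{iy}$ locally uniformly. Define

$$c_b=\int_0^\infty\frac{2-2\cos y}{y^{1+b}}dy,\qquad \Phi_\nu(b)=\frac{(p^{(\nu)}/p)^b}{c_b}\int_0^\infty\frac{2-v_\nu(y)-v_\nu(-y)}{y^{1+b}}dy .$$

The last numerator is bounded by $C(y^2\wedge1)$. Therefore $\Phi_\nu(b)\to2^{\nu b}$ in $C^1([\alpha_-,\beta])$.

Set

$$U=(a-\tilde a)p^2,\quad V=(\mu-\tilde\mu)p,\quad B=rc_\alpha p^\alpha,\quad \tilde B=\tilde rc_{\tilde\alpha}p^{\tilde\alpha},\quad B_*=B\vee\tilde B .$$

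The difference $\rho(x,z)-r|z|^{-1-\alpha}$ contributes $O(j^{\alpha-\delta})$ to $Au_{2^\nu j}(x)$. Indeed, its even part is integrated against $O(j^2z^2\wedge1)$. Its odd part is bounded near zero by $M|z|^{-1-\min(\gamma,\alpha-\delta)}$ and is integrated against $O(j|z|\wedge1)$. The same argument applies to $\tilde A$. It follows that

$$-(4^\nu+o(1))U+(i2^\nu+o(1))V-\big[B\Phi_\nu(\alpha)-\tilde B\Phi_\nu(\tilde\alpha)\big]=O(\eta), \tag{5.14}$$

where $\eta=\varepsilon_j(x)+B_*j^{-\delta}$.

Let $Z=|U|+|V|+|B-\tilde B|+B_*|\alpha-\tilde\alpha|$. By the $C^1$ convergence, replacing all coefficients in (5.14) by their limits costs $o(1)Z$. Taking real and imaginary parts, we find that $V$ and

$$y_\nu=4^\nu U+B2^{\nu\alpha}-\tilde B2^{\nu\tilde\alpha},\qquad\nu=0,1,2,$$

are bounded by $C\eta+o(1)Z$.

Put $S=B(4-2^\alpha)\asymp B$, and define $\tilde S$ likewise. Then

$$4y_0-y_1=S-\tilde S,\qquad 4y_1-y_2=2^\alpha S-2^{\tilde\alpha}\tilde S .$$

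These identities bound $B_*|\alpha-\tilde\alpha|$ by $C\max_\nu|y_\nu|$. The first then bounds $|B-\tilde B|$, and $y_0$ bounds $|U|$. Hence $Z\le C\eta+o(1)Z$, and so $Z\le C\eta$ for $j\ge j_1$.

Since $B_*\ge cj^{\alpha_-}\ge cj^\delta$, we have $\eta\le CB_*j^{-\delta}$. After increasing $j_1$, this gives $|\alpha-\tilde\alpha|+|\log(B/\tilde B)|\le Cj^{-\delta}$. The bound for $r$ follows from $\log r=\log B-\log c_\alpha-\alpha\log p$.

(c) There is no remainder in the jump density, so the argument in (b) holds with $\eta=\varepsilon_j(x)$. Take $j=j_1$, for which $p\asymp1$. ∎

### 5.5. Upper bounds

**Lemma 5.5.** *If the true generator $A$ lies in $\Theta'$, then*

$$\mathbb E\,\Delta(A,\hat A)^2\le C\bar h^{-3}(N/n+N^{-4}).$$

*For $\Theta'=\Theta_s$ and fixed $h$, the bound improves to $C(N/n+N^{-2s-4})$.*

*Proof.* At the true generator, the summands in the contrast are bounded martingale differences. So $\mathbb E\,\mathbb M_n(A)\le CN/n$.

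Let $S_N$ be the projection onto frequencies of modulus at most $N$, and put $f_\xi=(P_h-\hat P_h)e_\xi$. Let $m_n$ be the empirical measure of $X_0,\dots,X_{(n-1)h}$ on the circle, normalized like $m$. By (3.1) and the triangle inequality,

$$\int\|S_N(m_nf_\xi)\|^2\,W(d\xi)\le C\big(\mathbb M_n(A)+1/n\big).$$

By Lemma 5.1(b), each Fourier coefficient of $m_n-m$ has second moment at most $C/(n\bar h)$. Expanding $f_\xi$ in its Fourier series gives $\|S_N((m_n-m)f_\xi)\|\le Y_\xi\|f_\xi\|_{H^1}$, where

$$Y_\xi^2=\sum_{\zeta\in\xi+\mathbb Z}\langle\zeta\rangle^{-2}\|S_N((m_n-m)e_\zeta)\|^2,\qquad \mathbb EY_\xi^2\le\frac{CN}{n\bar h}.$$

Since $m\asymp1$, we have $\|S_N(mS_Nf)\|\ge c\|S_Nf\|$. Hence

$$\|f_\xi\|\le C\big(\|S_N(m_nf_\xi)\|+Y_\xi\|f_\xi\|_{H^1}+\|(I-S_N)f_\xi\|\big).$$

Now use $\|f_\xi\|_{H^2}\le C/\bar h$, square, and integrate.

On $\Theta_s$, the derivatives $\partial_x^l\rho$ with $l\le s$ introduce only powers of $\log|z|$. They satisfy the bound in (J) if $\beta>\alpha_+$ and $\tau<\alpha_-$. The first estimate in (5.1) therefore holds for all $l\le s$. Together with analyticity it gives $\|f_\xi\|_{H^{s+2}}\le C$, which proves the second claim. ∎

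*Upper bounds in Theorems 3.1 and 4.1.* For $c_0\le1/10$, Lemma 5.5 gives $\mathbb E\Delta^2\le Cn^{-1/2}$. So $\Delta\le n^{-1/8}$ outside an event of probability at most $Cn^{-1/4}$. The losses are bounded and $n^{-1/4}\le CK^{-2}$, so this event is negligible.

Take $j=\lfloor c_1K\rfloor$ with a small constant $c_1$. If $j<j_1$, then $K$ is bounded and there is nothing to prove. Otherwise $hj^2\le c_1^2\log n$ and $j/\bar h\le n^{3c_0/2}\sqrt{\log n}$. For small $c_0,c_1$ and large $n$, we thus have $\Lambda_{4j}\le n^{1/48}$. On the event $\Delta\le n^{-1/8}$, Theorem 2.4 with $\tilde A=\hat A$ gives $\sup_x\varepsilon_j(x)\le1$. Lemma 5.4(a) and (b) finish the proof. ∎

*Upper bound in Theorem 4.2.* Let $j\in\{j_1,2j_1,4j_1\}$, and suppose that $\Lambda_{4j_1}\Delta\le1$. By elliptic regularity, $u_j$ and $\tilde u$ are bounded in $H^{s+2}$. Interpolation with (2.2) gives $\|u_j-\tilde u\|_{H^2}\le C\Delta^{s/(s+2)}$. By (5.12), the same bound holds for $\|Du_j\|$. Lemma 5.4(c) then gives

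$$\|a-\tilde a\|+\|\mu-\tilde\mu\|+\|r-\tilde r\|+\|\alpha-\tilde\alpha\|\le C\Delta^{s/(s+2)} .$$

If $\Lambda_{4j_1}\Delta>1$, this holds because the left side is bounded. Take $\tilde A=\hat A$, and apply Lemma 5.5 and Jensen's inequality. ∎

### 5.6. Lower bounds

*Lower bounds in Theorems 3.1 and 4.1.* We compare two Lévy processes with exponents $q$ and $\tilde q$, where $Ae_\xi=q(\xi)e_\xi$. Under both, $X_0$ is uniform and the increments are independent.

Put $k=4K$. Fix an even $\chi\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$, and let $\varsigma>0$ be a small constant. For each function $Q$ below, $\chi Q$ is the Fourier transform of a real Schwartz function $\phi$ with integral $Q(0)=0$. Hence

$$(\chi Q)(\xi/k)=\int(e^{i\xi z}-1)\,k\phi(kz)\,dz .$$

The first process has $a=1$, $\mu=0$ and $\rho=|z|^{-1-\alpha}$. The second has exponent

$$\tilde q(\xi)=q(\xi)+B\,[(1-\chi)Q](\xi/k).$$

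*Volatility.* Take $\alpha=\beta$, $Q(\xi)=-\xi^2$ and $B=\varsigma k^\beta$. Then $\tilde a-a=\varsigma k^{\beta-2}$. The jump density changes by the even function $-Bk\phi(kz)$, which is bounded by $C\varsigma|z|^{-1-\beta}$.

*Drift.* Take $\alpha=\beta$, $Q(\xi)=i\xi$ and $B=\varsigma k^\gamma$. Then $\tilde\mu-\mu=\varsigma k^{\gamma-1}$. The jump density changes by an odd function bounded by $C\varsigma(|z|^{-1-\gamma}\wedge|z|^{-1-\beta})$.

*Activity and scale.* Fix $\alpha\in(\alpha_-\vee1,\beta)$, and put $\eta=\varsigma k^{-\delta}$. Take $B=k^\alpha$ and

$$Q(\xi)=\int_{-1}^1(\cos\xi y-1)\,|y|^{-1-\alpha}(|y|^{-\eta}-1)\,dy .$$

All Schwartz seminorms of $\phi$ are $O(\eta)$, and

$$\tilde\rho(z)=|z|^{-1-\alpha}\big(1\vee|kz|^{-\eta}\big)-k^{1+\alpha}\phi(kz).$$

The last term is bounded by $C\varsigma|z|^{-1-\alpha}(1\wedge|z|^\delta)$. For $1/k\le|z|\le1$ we have $1-|kz|^{-\eta}\le\eta\log|kz|\le C\varsigma|z|^\delta$. Thus (SL) holds with $\tilde\alpha=\alpha+\eta$ and $\tilde r=k^{-\eta}$. The separations are of order $K^{-\delta}$ and $K^{-\delta}\log K$.

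In all three cases, $\tilde\rho\ge0$ and both generators lie in the required class when $\varsigma$ is small. The exponents agree on $[-k,k]$. Outside this interval, their real parts are at most $-\xi^2$ and their derivatives are $O(|\xi|)$. By Cauchy–Schwarz and Plancherel, the squared $L^1$ distance between the increment densities is at most

$$C\|e^{hq}-e^{h\tilde q}\|_{H^1(\mathbb R)}^2\le C\int_k^\infty(1+h^2\xi^2)e^{-2h\xi^2}d\xi\le Ch^{-1/2}e^{-hk^2/2}\le Cn^{-7}.$$

Here we used $hk^2\ge16\log n$. The total variation distance between the two samples tends to zero, and Le Cam's two-point bound proves the claims. ∎

*Lower bound in Theorem 4.2.* We perturb the index and cancel the leading effect by a much smaller perturbation of the volatility.

*Hypotheses.* Let $A_0$ have $a=r=1$, $\mu=0$ and $\alpha=3/4$. Put

$$q_0(\xi)=\xi^2+c_{3/4}|\xi|^{3/4},\qquad \dot q(\xi)=\partial_b\big(c_b|\xi|^b\big)\big|_{b=3/4},$$

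so that $A_0e_\xi=-q_0(\xi)e_\xi$. We have $|\dot q(\xi)|\le C\langle\xi\rangle$ and $|\dot q'(\xi)|\le C(1\vee|\xi|^{-1/3})$.

Let $N\asymp n^{1/(2s+5)}$ be a power of two. Let $\Psi_1,\dots,\Psi_N$ be the periodized Meyer wavelets of the corresponding level. They are real orthonormal trigonometric polynomials with frequencies $|l|\asymp N$, and $\sum_\nu|\Psi_\nu|\le C\sqrt N$. For a choice of signs, put

$$g=\varsigma N^{-s-1/2}\sum_{\nu=1}^N\pm\Psi_\nu,\qquad g_1=-\sum_l\hat g_l\,\frac{\dot q(l)}{l^2}\,e_l .$$

Then $\|g_1\|_\infty\le C\|g\|_\infty\le C\varsigma N^{-s}$. Let $A$ have $\alpha=\frac34+g$, $a=1+g_1$, $r=1$ and $\mu=0$. By Bernstein's inequality, $A\in\Theta_s$ for small $\varsigma$.

*Reduction to an operator bound.* Identify $L^2_\theta$ with $L^2_0$ through multiplication by $e_\theta$. For a family of operators $T=(T_\theta)$, put

$$\|T\|_*^2=\int_{-1/2}^{1/2}\big(\|T_\theta\|_{HS}^2+\|\partial_\theta T_\theta\|_{HS}^2\big)\,d\theta,$$

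where $HS$ denotes the Hilbert–Schmidt norm. For $T=P_h-P_h^0$, this is the squared $H^1(d\xi)$ norm of the difference of the conditional characteristic functions, averaged over the starting point.

The increment density under $A_0$ is at least $c/(1+z^2)$. Bound the Kullback–Leibler divergence of each transition by the $\chi^2$ divergence, and use Plancherel and $m\le C$. The divergence of the sample under $A$ from the sample under $A_0$ is then at most

$$C+Cn\|P_h-P_h^0\|_*^2. \tag{5.15}$$

We claim that $\|P_h-P_h^0\|_*\le C\varsigma N^{-s-2}$.

Write $H=A-A_0=H_1+H_2$, where $H_1e_\xi=-(g_1\xi^2+g\dot q(\xi))e_\xi$ and $H_2$ is the Taylor remainder in $g$. By Lemma 5.1, both semigroups are integrals of $e^{h\lambda}$ times their resolvents over one fixed sectorial contour. On this contour the resolvents $\mathcal R$ and $\mathcal R_0$ are uniformly bounded from $L^2$ to $H^2$, and $|\lambda+q_0(\xi)|\ge c\langle\xi\rangle^2$. It suffices to bound, uniformly on the contour, the three terms of

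$$\mathcal R-\mathcal R_0=\mathcal R_0H_1\mathcal R_0+\mathcal R_0H_2\mathcal R_0+\mathcal RH\mathcal R_0H\mathcal R_0 .$$

*Second-order terms.* For large $N$, the symbol $e_{-\xi}H_2e_\xi$ is bounded by $C\|g\|_\infty^2\langle\xi\rangle$. Its derivative in $\xi$ is bounded by $C\|g\|_\infty^2(1\vee|\xi|^{-1/3})$. Since $\sum\langle\xi\rangle|\hat f_\xi|\le C\|f\|_{H^2}$, we obtain, as operators from $H^2$ to $L^2$,

$$\|H_\nu\|+|\theta|^{1/3}\|\partial_\theta H_\nu\|\le C\|g\|_\infty^\nu\quad(\nu=1,2),\qquad \|\partial_\theta A_0\|\le C|\theta|^{-1/3}.$$

The embedding $H^2\subset L^2$ is Hilbert–Schmidt, and $|\theta|^{-1/3}$ is square integrable. So the last two terms have $\|\cdot\|_*$ norm at most $C\|g\|_\infty^2\le C\varsigma N^{-s-2}$, because $s\ge2$.

*First-order term.* Computing matrix entries gives $\|\mathcal R_0H_1\mathcal R_0\|_*^2=\sum_l|\hat g_l|^2\|F_l\|_{H^1(\mathbb R)}^2$, where

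$$F_l(\xi)=\frac{\xi^2\dot q(l)/l^2-\dot q(\xi)}{(\lambda+q_0(\xi+l))(\lambda+q_0(\xi))}.$$

The choice of $g_1$ makes the numerator vanish at $\xi=-l$. We distinguish two regions.

- If $|\xi+l|\le|l|/2$, the numerator has bounded derivative and is $O(|\xi+l|)$. Also $|\lambda+q_0(\xi)|\ge cN^2$.
- Elsewhere, $|\lambda+q_0(\xi+l)|\ge c(N+|\xi|)^2$. The numerator is $O(\langle\xi\rangle(1+|\xi|/N))$, and its derivative is $O(1+|\xi|/N+|\xi|^{-1/3})$.

With $b(\xi)=\langle\xi\rangle^{-1}(1\vee|\xi|^{-1/3})$, which is square integrable, these estimates give

$$|F_l(\xi)|+|F_l'(\xi)|\le CN^{-2}\big(b(\xi)+b(\xi+l)\big).$$

Hence $\|\mathcal R_0H_1\mathcal R_0\|_*\le CN^{-2}\|g\|=C\varsigma N^{-s-2}$, which proves the claim.

*Conclusion.* The divergence (5.15) is at most $C+C\varsigma^2N$. By the Varshamov–Gilbert lemma, there are $J\ge2^{N/8}$ choices of signs whose functions $g$ are separated in $L^2$ by $c\varsigma N^{-s}$, from each other and from zero. For small $\varsigma$ and large $n$, each divergence is at most $\frac1{10}\log J$. Under these two conditions, Theorem 2.5 of Tsybakov (2009) bounds the minimax risk below by a constant multiple of the separation. This is of order $n^{-s/(2s+5)}$. ∎
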